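\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The symmetric SOBI estimate with many sources\\ and many lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Second order blind identification (SOBI) recovers $p$ latent stationary time series from $T$ observations of their linear mixtures by jointly diagonalizing $K$ autocovariance matrices. Inference for the symmetric SOBI estimate rests on a linear expansion that is known for fixed $p$ and $K$. In this paper we determine, up to a constant factor, how fast $p$ and $K$ may grow. For well separated Gaussian sources, and for a class of non-Gaussian ones, we show that the classical expansion of every off-diagonal element remains valid if $K=o(T)$ and $p\sqrt K\le cT$. The result follows from a finite-sample bound for the remainder. Neither condition can be relaxed in order. If $p\sqrt K\ge CT$, the estimate is inconsistent, and if $K$ is proportional to $T$, the expansion fails already for two Gaussian sources. As an application we obtain asymptotic normality in Gaussian models with up to $T^{1-a}$ sources, for any $a>0$.

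Keywords: Asymptotic normality; Blind source separation; Concentration of measure; High dimension; Joint diagonalization; SOBI
\end{abstract}

\section{Introduction}

In second order source separation, an observed $p$-variate time series is modelled as $x_t=\Omega z_t$, where the mixing matrix $\Omega$ is invertible and the components of $z_t$ are uncorrelated stationary series. The task is to estimate the unmixing matrix $\Omega^{-1}$ from $x_1,\dots,x_T$. The standard method is SOBI \citep{Bel97}, which whitens the data and then makes $K$ sample autocovariance matrices as diagonal as possible.

A first order perturbation formula for joint diagonalizers was given by \citet{Car94}. \citet[Theorem~1(ii)]{Mie16} proved that the symmetric SOBI estimate is a linear function of the sample autocovariance matrices up to an error $o_p(T^{-1/2})$, and derived its limiting distribution. Their identifiability assumption was weakened to a pairwise one by \citet{Bac20}, in a spatial setting. For two matrices, \citet{Lie20} allowed complex values and nonstandard rates. In these limit theorems $p$ and $K$ are fixed. Applications often have many sources and many lags: the EEG data of \citet{Mie16} have 129 channels and are analysed with lags up to 300.

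Growing dimension has been studied for other estimates. \citet{Cha18} and \citet{Zha22} replace joint diagonalization by a single eigenanalysis and obtain rates of convergence. In the latter paper, the result on identifying all the sources requires $p=o(T^{1/3})$, with $T$ the sample size. For iid data and fourth order cumulants, \citet{Aud23} give rates and normal approximations. We know of no distribution theory for SOBI itself when $p$ grows.

In this paper we show that, for well separated sources, the expansion of \citet{Mie16} holds in the range
\begin{equation}\label{range}
K=o(T),\qquad p\sqrt K\le cT ,
\end{equation}
apart from a deterministic correction of the diagonal elements. We also show that both conditions are sharp in order. The second one has a simple explanation. With $p$ channels one can always build linear combinations that put a fraction of order $p/T$ of their energy into a single sinusoid. Each of them contributes about $Kp^2/T^2$ to the SOBI criterion, and beyond the threshold they beat the true sources. Related overlearning effects in ICA were described by \citet{Sar03}.

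Our proof uses an idea from the work of \citet{Kol16} on spectral projectors: a remainder that is too large in norm may still be negligible because its Lipschitz constant is small. The SOBI estimate is defined only implicitly, and we construct it as a fixed point; see \citet{Lou20} for general results on the concentration of fixed points. A separate argument shows that this fixed point is the global maximizer of the criterion.

Section~\ref{model} gives the model and Section~\ref{estimate} the estimate. The main results are stated in Section~\ref{results} and applied to Gaussian processes in Section~\ref{gauss}. Section~\ref{conclusion} concludes. All proofs are in the Appendix.

\section{Second order source separation model}\label{model}

Let $x_t=\Omega z_t$, where the components of $z_t=(z_{t1},\dots,z_{tp})'$ are uncorrelated and weakly stationary with mean zero and variance one. Throughout, $2\le p\le T$ and $1\le K\le T/2$, and the model may change with $T$. Write
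\[
\lambda_{kj}=E(z_{tj}z_{t+k,j}),\qquad \lambda_j=(\lambda_{1j},\dots,\lambda_{Kj})',\qquad
\Lambda_k=\diag(\lambda_{k1},\dots,\lambda_{kp}),
\]
and $w_k=T/(T-k)\in[1,2]$. The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\off(A)$ is $A$ with its diagonal set to zero. For constants $\kappa,M\ge1\ge\delta>0$ we consider the following assumptions.
\begin{itemize}
\item[(C1)] The vectors $(z_{1j},\dots,z_{Tj})'$, $j=1,\dots,p$, are independent, and each has the same distribution as its negative.
\item[(C2)] Each of these vectors satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(g^2)\le 2\kappa E\|\nabla g\|^2$ for smooth $g$.
\item[(C3)] $|\sum_{k=1}^K w_k\lambda_{kj}\cos k\omega|\le M$ for all $j$ and $\omega$.
\item[(C4)] $d_{ij}=\|\lambda_i-\lambda_j\|\ge\delta$ for all $i\ne j$.
\end{itemize}

Independent Gaussian sources satisfy (C1) and (C2) if their spectral densities $\sum_{k\in\mathbb Z}\lambda_{kj}e^{ik\omega}$ are bounded by $\kappa$. Independent MA$(\infty)$ sources satisfy (C1)--(C3) if the absolute sums of their coefficients are bounded and their iid innovations are symmetric and satisfy a logarithmic Sobolev inequality with a bounded constant. Uniform innovations are an example. Assumption (C4) is a quantitative form of the pairwise identifiability condition of \citet{Bac20}. It does not require the norms $\|\lambda_j\|$ to be distinct, as \citet{Mie16} do.

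The letters $c$ and $C$ denote positive constants that depend only on $\kappa$, $M$ and $\delta$ and may change from line to line.

\section{The symmetric SOBI estimate}\label{estimate}

The symmetrized sample autocovariance matrices are
\[
\hat S_k=\frac1{2(T-k)}\sum_{t=1}^{T-k}(x_tx_{t+k}'+x_{t+k}x_t'),\qquad k=0,\dots,K.
\]

\begin{definition}
A symmetric SOBI estimate $\hat\Gamma=(\hat\gamma_{ji})$ is a matrix $\Gamma=(\gamma_1,\dots,\gamma_p)'$ that maximizes
$\Phi(\Gamma)=\sum_{j=1}^p\sum_{k=1}^K(\gamma_j'\hat S_k\gamma_j)^2$
subject to $\Gamma\hat S_0\Gamma'=I$.
\end{definition}

Every maximizer solves the estimating equations of \citet{Mie16},
\begin{equation}\label{ee}
\Gamma\hat S_0\Gamma'=I,\qquad
\sum_{k=1}^K(\gamma_j'\hat S_k\gamma_j-\gamma_i'\hat S_k\gamma_i)\,\gamma_j'\hat S_k\gamma_i=0,\quad i\ne j .
\end{equation}
By affine equivariance we take $\Omega=I$; for general $\Omega$, read $\hat\Gamma\Omega$ in place of $\hat\Gamma$. The order and signs of the rows are chosen to minimize $\|\hat\Gamma-I\|_F$. The classical expansion is then $\hat\Gamma=I+L+o_p(T^{-1/2})$, where
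\begin{equation}\label{L}
L_{jj}=-\frac{(\hat S_0)_{jj}-1}2,\qquad
L_{ji}=\frac{\sum_{k=1}^K(\lambda_{kj}-\lambda_{ki})[(\hat S_k)_{ji}-\lambda_{kj}(\hat S_0)_{ji}]}{\sum_{k=1}^K(\lambda_{kj}-\lambda_{ki})^2},\quad i\neq j.
\end{equation}

\section{Asymptotic properties for growing $p$ and $K$}\label{results}

\subsection{The expansion}

Put
\[
\rho=\sqrt{\frac{p+\log^2T}{T}},\qquad \beta=\sqrt K\,\rho^2,\qquad \eta=\sqrt{\frac KT}+K^{1/6}\rho .
\]

\begin{theorem}\label{main}
Assume (C1)--(C4). There are $c,C>0$ such that, if $\beta\le c$ and $\eta\le c$, there is a random matrix $W$ with the following properties.
\begin{itemize}
\item[(i)] With probability at least $1-T^{-1}$, the SOBI estimate is unique up to the order and signs of its rows, and
\[
\hat\Gamma=I+L+W,\qquad \|L\|\le C\rho,\qquad \|W\|\le C\eta\rho .
\]
\item[(ii)] $E(W)$ is diagonal, $|W_{jj}|\le C\rho^2$ for all $j$, and for every deterministic matrix $A$ and every $t>0$,
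\[
P\Big(\sqrt T\,\big|\tr\{A'(W-EW)\}\big|>C\eta t\|A\|_F\Big)\le2e^{-t^2}.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume (C1)--(C4) with fixed constants. There is $c>0$ such that, if $T\to\infty$ and (\ref{range}) holds, then
\begin{equation}\label{expansion}
\|\hat\Gamma-I\|=O_p(\rho)\qquad\text{and}\qquad \sqrt T(\hat\gamma_{ji}-L_{ji})\to_p0
\end{equation}
for every sequence of pairs $i\ne j$. Moreover, $\sqrt T(\hat\gamma_{jj}-1-L_{jj}-b_j)\to_p0$ for every sequence of indices $j$, where the $b_j$ are deterministic and $|b_j|\le C\rho^2$.
\end{corollary}

The corrections $b_j$ concern only the scale of the rows, and they can be omitted if $p=o(\sqrt T)$. The off-diagonal elements, which measure the quality of the separation, need no correction.

The constants $C$ and $1/c$ produced by the proof of Theorem~\ref{main} are bounded by polynomials in $\kappa$, $M$ and $1/\delta$. The theorem therefore also applies when $\delta$ decreases like a small power of $T$. This matters for fixed $K$, where $p\to\infty$ forces $\delta\to0$.

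Assumptions (C1) and (C2) are needed only to reach large $p$ and $K$. Without them one has the following elementary bound, which contains Theorem~1(ii) of \citet{Mie16}.

\begin{proposition}\label{det}
Assume (C3) and (C4), and put $\epsilon^2=\sum_{k=0}^K\|\hat S_k-\Lambda_k\|_F^2$. If $\epsilon\le c$, then every SOBI estimate satisfies $\|\hat\Gamma-I-L\|_F\le C\epsilon^2$.
\end{proposition}

As $\epsilon^2$ is typically of order $p^2K/T$, this bound gives the expansion only for $p^2K=o(\sqrt T)$.

\subsection{Sharpness of the range}

We measure failure by the minimum distance index of \citet{Ilm10}, which can be written as
\[
\hat D^2=\frac1{p-1}\min_\pi\sum_{j=1}^p\sin^2\angle(\hat\gamma_j,e_{\pi(j)}).
\]
Here $\pi$ runs over permutations and $e_1,\dots,e_p$ is the standard basis. The index ignores the order, signs and scales of the rows.

\begin{theorem}\label{sharp}
\begin{itemize}
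\item[(i)] Assume (C1) and (C2). There are $c,C>0$ such that, if $p\sqrt K\ge CT$, then with probability at least $1-T^{-1}$ every SOBI estimate has $\hat D\ge c$.
\item[(ii)] Let the sources be independent and Gaussian with spectral densities in $[1/\kappa,\kappa]$, and assume (C3) and (C4), all with fixed constants. If $p\sqrt K=o(T)$ and $\liminf K/T>0$, then no sequence of solutions of (\ref{ee}) satisfies (\ref{expansion}).
\end{itemize}
\end{theorem}

Both statements hold for every model in the respective class. In particular, for the Gaussian models in (ii) with $p\sqrt K=o(T)$, the SOBI estimate satisfies (\ref{expansion}) if and only if $K=o(T)$.

\section{An example: Gaussian processes}\label{gauss}

For $v\in\R^K$, let $B(v)$ be the $T\times T$ matrix whose $(s,t)$ element is $w_kv_k/2$ if $|s-t|=k\in\{1,\dots,K\}$, and zero otherwise. Put $\nu_{ji}=\lambda_j'(\lambda_j-\lambda_i)$ and $H_{ji}=d_{ij}^{-2}\{B(\lambda_j-\lambda_i)-\nu_{ji}I\}$. Let $\Sigma_j$ be the covariance matrix of $(z_{1j},\dots,z_{Tj})'$.

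\begin{corollary}\label{clt}
In the setting of Corollary~\ref{cor}, let the sources be Gaussian with spectral densities in $[1/\kappa,\kappa]$. Then, for every sequence of nonzero matrices $A$ with zero diagonal,
\[
\frac{\sqrt T\,\tr(A'\hat\Gamma)}{\sigma(A)}\to_d N(0,1),\qquad
\sigma^2(A)=\frac1T\sum_{i<j}\tr(N_{ij}\Sigma_iN_{ij}\Sigma_j),
\]
where $N_{ij}=A_{ji}H_{ji}+A_{ij}H_{ij}$. Moreover, $c\|A\|_F\le\sigma(A)\le C\|A\|_F$.
\end{corollary}

For a concrete family, fix an integer $m\geq1$ and take one source for each $m$-element set $S\subset\{1,\dots,K\}$, with spectral density $1+(2m)^{-1}\sum_{k\in S}\cos k\omega$. The assumptions hold with $\kappa=2$, $M=1$ and $\delta=\sqrt2/(4m)$, although all the norms $\|\lambda_j\|$ are equal. Here $p=\binom Km$. Hence the estimate is asymptotically normal for $p\le cT^{2m/(2m+1)}$ and inconsistent for $p\ge CT^{2m/(2m+1)}$. For $m=1$, where each source is correlated at its own lag, the critical number of sources is of order $T^{2/3}$. The exponent tends to one as $m$ grows.

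\section{Concluding remarks}\label{conclusion}

For well separated sources, the fixed-dimensional theory of symmetric SOBI with $K=o(T)$ lags remains correct to within a constant factor of the point where the estimate becomes inconsistent. Adding lags is harmless up to order $(T/p)^2$ and destroys the estimate beyond that order.

We have not located the constant in the threshold, and our dependence on $\delta$ is not optimized. It also remains open whether the range (\ref{range}) can be reached for asymmetric or heavy-tailed sources, or for the deflation-based estimate. Finally, the results concern the maximizer of the criterion, and we make no claim about the convergence of particular algorithms.

\section*{Appendix}

\subsection*{A.1\quad Notation and deterministic inequalities}

Let $Z=T^{-1/2}(z_1,\dots,z_T)$, a $p\times T$ matrix with rows $\zeta_1,\dots,\zeta_p\in\R^T$. For $x,y\in\R^T$ define $r(x,y)\in\R^K$ by $\langle v,r(x,y)\rangle=x'B(v)y$, and put $r(x)=r(x,x)$. Then, for $u,\tilde u\in\R^p$,
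\[
r(Z'u,Z'\tilde u)=(u'\hat S_k\tilde u)_{k=1}^K,\qquad\text{with mean}\qquad \Lambda(u,\tilde u)=\sum_l u_l\tilde u_l\lambda_l .
\]

Integrals and convolutions are over $[-\pi,\pi]$ with respect to $d\omega/2\pi$. Put $\hat x(\omega)=\sum_tx_te^{it\omega}$ and $s_v(\omega)=\sum_kw_kv_k\cos k\omega$, and let $|v|_a$ be the $L^a$ norm of $s_v$. Since $B(v)$ is the Toeplitz matrix with symbol $s_v$,
\[
x'B(v)y=\int s_v\hat x\overline{\hat y},\qquad \|B(v)x\|^2\le\int s_v^2|\hat x|^2,\qquad \|B(v)\|\le|v|_\infty .
\]
Parseval's identity gives $\|v\|^2/2\le|v|_2^2\le2\|v\|^2$. Hence (C3) implies $\|B(\lambda_j)\|\le M$ and $\|\lambda_j\|\le\sqrt2M$. We fix $q=12/5$. Nikolskii's inequality for trigonometric polynomials of degree $K$ gives
\begin{equation}\label{nik}
|v|_q\le CK^{1/12}\|v\|,\qquad |v|_4\le CK^{1/4}\|v\|,\qquad |v|_\infty\le CK^{1/4}|v|_4 .
\end{equation}

Let $\chi(\theta)=K/(1+K^2\theta^2)$ for $|\theta|\le\pi$, extended periodically. Define the smoothed periodogram $f_x=\chi*|\hat x|^2$ and the norms $n_a(x)=(\int f_x^a)^{1/(2a)}$ on $\R^T$. As $f_x\le K\|x\|^2$ and $\int f_x\le\|x\|^2$,
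\begin{equation}\label{nlip}
n_2(x)\le K^{1/4}\|x\|,\qquad n_2(x)\le n_6(x)\le K^{5/12}\|x\| .
\end{equation}
Working with these norms instead of supremum norms avoids logarithmic losses in (\ref{range}).

\begin{lemma}\label{fourier}
For all $x,y\in\R^T$ and $v\in\R^K$,
\begin{gather}
\|B(v)x\|\le C|v|_4\,n_2(x),\qquad \|B(v)x\|\le C|v|_q\,n_6(x),\label{H1}\\
\|r(x,y)\|\le Cn_2(x)n_2(y),\qquad \|r(x,y)\|\le CK^{1/12}n_6(x)\|y\|.\label{H2}
\end{gather}
Moreover, with $a_\omega=(w_k\cos k\omega)_{k=1}^K$,
\begin{equation}\label{H3}
s_{r(x,y)}(\omega)=y'B(a_\omega)x,\qquad \|B(a_\omega)x\|^2\le CKf_x(\omega).
\end{equation}
\end{lemma}

\begin{proof}
The de la Vall\'ee Poussin kernel of order $K$ reproduces $s_v$ and is bounded in absolute value by $C\chi$. Thus $|s_v|\le C\chi*|s_v|$ and, by the Cauchy--Schwarz inequality, $s_v^2\le C\chi*s_v^2$. It follows that $\|B(v)x\|^2\le C\int s_v^2f_x$, and H\"older's inequality gives (\ref{H1}). Similarly, $\int|s_v||\hat x|^2\le C|v|_2n_2(x)^2$, so that $|x'B(v)y|\le C\|v\|n_2(x)n_2(y)$. This is the first part of (\ref{H2}). The second part follows from (\ref{H1}) and (\ref{nik}).

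The identity in (\ref{H3}) holds by definition. The weights $w_k^2$ are monotone and bounded, so summation by parts gives $|\sum_kw_k^2\cos k\theta|^2\le C\min(K^2,\theta^{-2})\le CK\chi(\theta)$ for $|\theta|\le\pi$. Hence $s_{a_\omega}(\theta)^2\le CK\{\chi(\theta-\omega)+\chi(\theta+\omega)\}$. Since $f_x$ is even, the bound follows.
\end{proof}

\begin{lemma}\label{growth}
Assume (C4). The rows $u_j$ of an orthogonal matrix $U$ can be reordered and changed in sign so that
\[
\sum_{k=1}^K\|\off(U\Lambda_kU')\|_F^2=\sum_j\|\lambda_j\|^2-\sum_j\|\Lambda(u_j,u_j)\|^2\ge\frac{\delta^2}4\|U-I\|_F^2 .
\]
\end{lemma}

\begin{proof}
The equality is the orthogonal invariance of the Frobenius norm. The matrix $(u_{jl}^2)$ is doubly stochastic, so the middle expression equals
\[
\frac12\sum_{j,l,m}u_{jl}^2u_{jm}^2d_{lm}^2\ge\frac{\delta^2}2\Big(p-\sum_{j,l}u_{jl}^4\Big).
\]
Choose the order that maximizes $\sum_ju_{jj}^2$, and signs with $u_{jj}\ge0$. Birkhoff's theorem gives $\sum_{j,l}u_{jl}^4\le\sum_ju_{jj}^2\le\sum_ju_{jj}=p-\|U-I\|_F^2/2$.
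\end{proof}

We next rewrite the estimating equations. For a $p\times T$ matrix $Y$ with rows $y_j$, put $\eps_j=r(y_j)-\lambda_j$. Let $\Psi(Y)$ and $V(Y)$ be the $p\times T$ matrices with rows $B(\lambda_j)y_j$ and $B(\eps_j)y_j$. The map $\Psi$ is linear and $\|\Psi(Y)\|_F\le M\|Y\|_F$. For $i\ne j$ define
\begin{align*}
L(Y)_{ji}&=d_{ij}^{-2}\{(\Psi(Y)Y')_{ji}-(\Psi(Y)Y')_{ij}-\nu_{ji}(YY')_{ji}\},\\
Q(Y)_{ji}&=d_{ij}^{-2}\{(V(Y)Y')_{ji}-(V(Y)Y')_{ij}\},
\end{align*}
and put $L(Y)_{jj}=(1-\|y_j\|^2)/2$ and $Q(Y)_{jj}=0$. Then $L(Z)$ is the matrix (\ref{L}). Since $\nu_{ji}+\nu_{ij}=d_{ij}^2$, we have $L(Y)+L(Y)'=I-YY'$, while $Q(Y)$ is skew-symmetric. Therefore
\begin{equation}\label{equiv}
L(Y)+Q(Y)=0\iff YY'=I\text{ and }\Theta=\{\Psi(Y)+V(Y)\}Y'\text{ is symmetric}.
\end{equation}
As $\Theta_{ji}=\langle r(y_j),r(y_j,y_i)\rangle$, for $Y=\Gamma Z$ this is (\ref{ee}). Finally, write $\mu_{ij}=\lambda_i'\lambda_j$, $D=\diag(\mu_{11},\dots,\mu_{pp})$ and $D_j=\diag(\mu_{j1},\dots,\mu_{jp})$.

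\subsection*{A.2\quad Concentration}

The logarithmic Sobolev inequality tensorizes, and it implies the Poincar\'e inequality and Gaussian concentration \citep[Chapter~5]{Led01}. Thus, for smooth and for $\ell$-Lipschitz real functions $F$ of $Z$, respectively,
\begin{equation}\label{conc}
\Var F\le\frac\kappa TE\|\nabla F\|_F^2,\qquad P(|F-EF|>t)\le2e^{-Tt^2/(2\kappa\ell^2)} .
\end{equation}
The same holds conditionally on any row of $Z$. Applying the first inequality to $F$ and to $(F-EF)^2$ gives, for polynomials $F$,
\begin{equation}\label{four}
E(F-EF)^4\le CT^{-2}E\|\nabla F\|_F^4 .
\end{equation}
Lipschitz constants always refer to Frobenius norms.

A bound holds \emph{with high probability} (whp) if, for any prescribed $a$, it fails with probability at most $T^{-a}$ once its constants and $T$ are large enough. The hypotheses of both theorems force $T$ to be large. The unit sphere of $\R^p$ has a $1/4$-net with at most $9^p$ points, and the supremum of a seminorm, or of the norm of a bilinear map, is at most twice its maximum over the net. Deviations of size $C\ell\rho$ in (\ref{conc}) allow a union bound over such nets and over indices in $\{1,\dots,p\}$. We call this the net argument.

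Let $J$ range over the diagonal matrices with diagonal elements $\pm1$. By (C1), $JZ$ has the same distribution as $Z$. A $p\times p$ matrix valued map is \emph{equivariant} if $F(JZ)=JF(Z)J$, and a $p\times T$ matrix valued map if $F(JZ)=JF(Z)$. An equivariant Lipschitz map on a sign-invariant set has an equivariant extension to the whole space with the same Lipschitz constant: extend it by Kirszbraun's theorem and average over $J$.

\begin{lemma}\label{tools}
Let $F$ be $\ell$-Lipschitz on a closed set $\mathcal A$ with $P(Z\in\mathcal A)\ge3/4$.
\begin{itemize}
\item[(i)] If $F$ is real and $P(Z\in\mathcal A,\,F\le m)\ge1/4$, then $P(Z\in\mathcal A,\,F>m+C\ell t)\le2e^{-Tt^2}$ for $t\ge T^{-1/2}$.
\item[(ii)] If $\mathcal A$ is sign-invariant and $F$ is $p\times p$ and equivariant, then whp $Z\in\mathcal A$ implies $\|\off F\|\le C\ell\rho$.
\item[(iii)] If $\mathcal A$ is sign-invariant and $F$ is $p\times T$ and equivariant, with rows of norm at most $m$ on $\mathcal A$, then whp $Z\in\mathcal A$ implies $\|F\|\le C(m+\ell\rho)$.
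\end{itemize}
\end{lemma}

\begin{proof}
For (i), the distance from $Z$ to $\mathcal A\cap\{F\le m\}$ is 1-Lipschitz and vanishes with probability at least $1/4$. Its mean is thus at most $CT^{-1/2}$, and (\ref{conc}) applies.

For (ii) and (iii), extend $F$ as above. In (ii), $E\off F=0$ by symmetry, and we apply the net argument to $u'(\off F)\tilde u$. In (iii), the rows satisfy $E\langle F_i,F_j\rangle=0$ for $i\ne j$ by symmetry, and $(E\|F_j\|^2)^{1/2}\le m+C\ell T^{-1/2}$ by (\ref{conc}). So $E\|F'u\|\le m+C\ell T^{-1/2}$ for unit vectors $u$, and we apply the net argument to $\|F'u\|$.
\end{proof}

\begin{lemma}\label{sample}
Under (C1) and (C2), whp, for all $j$ and all unit vectors $u$,
\begin{itemize}
\item[(a)] $\|Z\|\le C$, \ $\|\zeta_j\|\ge1/2$, \ $\|ZZ'-I\|\le C\rho$, \ $n_6(\zeta_j)\le C$,\\
$n_2(Z'u)\le C(1+\sqrt\beta)$, \ $n_6(Z'u)\le C(1+K^{5/12}\rho)$.
\end{itemize}
If also (C3) and (C4) hold, then whp, for all $j$ and all unit vectors $u,\tilde u$,
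\begin{itemize}
\item[(b)] $\|\Psi(Z)\|\le C$ and $\|ZB(\lambda_j)Z'-D_j\|+\|\Psi(Z)Z'-D\|+\|L(Z)\|\le C\rho$;
\item[(c)] $|r(\zeta_j)-\lambda_j|_4\le C\eta$, and $|r(\zeta_j,Z'u)|_q\le C\eta$ if $u\perp e_j$;
\item[(d)] $\|r(Z'u,Z'\tilde u)-\Lambda(u,\tilde u)\|\le C(\eta+\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a), (b). As $E\|Z'u\|^2=1$, the bounds for $\|Z\|$ and $\|\zeta_j\|$ follow from (\ref{conc}) and the net argument. Lemma~\ref{tools}(iii) then bounds $\|\Psi(Z)\|$. The maps $ZZ'$ and $ZB(\lambda_j)Z'$ are $C$-Lipschitz on $\{\|Z\|\le C\}$, and $\Psi(Z)Z'$ and $L(Z)$ are $C$-Lipschitz on $\{\|Z\|+\|\Psi(Z)\|\le C\}$. Lemma~\ref{tools}(ii) bounds their off-diagonal parts. Their diagonal elements have the required means and variances at most $C/T$, so Lemma~\ref{tools}(i) bounds these.

For $x=Z'u$ with $u$ fixed, (\ref{conc}) gives $E|\hat x(\theta)|^2\le C$, and so $Ef_x(\omega)\le C$. The function $f_x(\omega)^{1/2}$ is $\sqrt K$-Lipschitz and $K\le T$. Hence $Ef_x(\omega)^6\le C$ and
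\begin{equation}\label{mom1}
E\,n_6(Z'u)^{12}\le C .
\end{equation}
The uniform bounds for $n_2$ and $n_6$ now follow from (\ref{nlip}) and the net argument. For the $p$ rows no net is needed, and whp $n_6(\zeta_j)\le C+CK^{5/12}(\log T/T)^{1/2}\le C$.

(c). By (\ref{H3}), (\ref{four}) and (\ref{mom1}), integrated over $\omega$,
\begin{equation}\label{mom2}
E|r(\zeta_i,\zeta_j)-Er(\zeta_i,\zeta_j)|_4^4\le C(K/T)^2\qquad\text{for all }i,j.
\end{equation}
Since $r(x)-r(y)=r(x+y,x-y)$, (\ref{nik}) and (\ref{H2}) show that $|r(\zeta_j)-\lambda_j|_4$ is $CK^{1/3}$-Lipschitz on $\{n_6(\zeta_j)\le C\}$. By Lemma~\ref{tools}(i) it is whp at most $C\sqrt{K/T}+CK^{1/3}(\log T/T)^{1/2}$. Now $K^{1/3}(\log T/T)^{1/2}$ is the geometric mean of $\sqrt{K/T}$ and $K^{1/6}T^{-1/2}\log T$, so it is at most $\eta$.

Next condition on $\zeta_j$, with $n_6(\zeta_j)\le C$, and fix $u\perp e_j$. Then $r(\zeta_j,Z'u)$ is a centered linear function of the other rows. By (\ref{H3}) and (\ref{four}), the conditional mean of $|r(\zeta_j,Z'u)|_q\le|r(\zeta_j,Z'u)|_4$ is at most $C\sqrt{K/T}\,n_2(\zeta_j)$. By (\ref{nik}) and (\ref{H2}), $|r(\zeta_j,Z'u)|_q$ is $CK^{1/6}$-Lipschitz in the other rows. The net argument gives the bound $C\eta$.

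(d). For fixed $u,\tilde u$, each of the $K$ coordinates has variance at most $C/T$. On the set where (a) holds, the norm in (d) is $CK^{1/12}(1+K^{5/12}\rho)$-Lipschitz by (\ref{H2}). Lemma~\ref{tools}(i) and the net argument give the bound $C(\sqrt{K/T}+K^{1/12}\rho+\beta)$.
\end{proof}

\subsection*{A.3\quad Proof of Theorem~\ref{main}}

We may assume $\beta,\eta\le1$. Note that $\rho\le\eta$ and $K^{1/4}\rho=\sqrt\beta\le1$. Let $\mathcal E$ be the closed, sign-invariant set of matrices that satisfy Lemma~\ref{sample}(a)--(d). Choose $C_0$ so that, on $\mathcal E$, the map $L$ is $C_0$-Lipschitz and $\|L(Z)\|\le C_0\rho$. Put $C_1=C_0+1$. In Steps 1 and 2, $u$ and $\tilde u$ are unit vectors.

\medskip\noindent\emph{Step 1: bounds near $Z$.}
Let $Z\in\mathcal E$, let $\|G\|\le C_1\rho$, and put $Y=(I+G)Z$. We claim that
\begin{gather}
\|Y\|+n_2(Y'u)+n_6(y_j)\le C,\qquad \|r(Y'u,Y'\tilde u)-r(Z'u,Z'\tilde u)\|\le C\rho,\label{T1}\\
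|\eps_j|_4\le C\eta,\qquad |r(y_j,Y'u)|_q\le C\eta\quad\text{if }u\perp e_j.\label{T2}
\end{gather}
Let $g_j$ be the $j$th row of $G$, so that $y_j=\zeta_j+Z'g_j$. The first part of (\ref{T1}) follows from (a), since $n_6(Z'g_j)\le C(\rho+K^{5/12}\rho^2)\le C$. The second part follows from (a) and the first inequality of (\ref{H2}). Together with (\ref{nik}) and (c), it gives the second part of (\ref{T2}). For the first part, put $g=g_j-G_{jj}e_j$ and write
\[
r(y_j)-r(\zeta_j)=2G_{jj}r(\zeta_j)+2r(\zeta_j,Z'g)+r(Z'g_j).
\]
By (C3), (c), (\ref{nik}) and (\ref{H2}), the $|\cdot|_4$ norms of the three terms are at most $C\rho$, $CK^{1/4}\rho\eta$ and $CK^{1/4}\rho^2$. Each of these is at most $C\eta$.

\medskip\noindent\emph{Step 2: the remainder has a small Lipschitz constant.}
Let $\mathcal G$ be the set of pairs $(G,Z)$ as in Step~1 that also satisfy
\begin{equation}\label{extra}
\|\Psi(GZ)\|+\|V(Y)\|\le C_2\eta .
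\end{equation}
The constant $C_2$ is fixed in Step~3, and the constants in the present step may depend on it. Define
\[
R(G,Z)=G+L(Y)+Q(Y)-L(Z).
\]
Take two pairs $(G,Z)$ and $(G_*,Z_*)$ in $\mathcal G$. Let $\Delta$ denote the value of a quantity at the first pair minus its value at the second. Put $\tau^2=\|\Delta G\|_F^2+\|\Delta Z\|_F^2$, and write $\approx$ for equality up to an error of Frobenius norm at most $C\eta\tau$. We show that $\Delta R\approx0$.

We have $\|\Delta Y\|_F\le C\tau$, and both $\Delta Y\approx\Delta Z+(\Delta G)Z$ and $\Delta Y\approx\Delta Z+(\Delta G)Z_*$. Using $\|Y-Z\|\le C\rho$ and (\ref{extra}),
\begin{align*}
\Delta\{\Psi(Y)Y'\}&=\Psi(\Delta Y)Y'+\Psi(Y_*)(\Delta Y)'\\
&\approx\Delta\{\Psi(Z)Z'\}+\Psi((\Delta G)Z)Z'+\Psi(Z_*)Z_*'(\Delta G)'.
\end{align*}
The $j$th row of $\Psi((\Delta G)Z)Z'$ is $(\Delta g_j)'ZB(\lambda_j)Z'$. By (b), the sum of the last two terms is therefore $\approx$ the matrix with $(j,i)$ element $\mu_{ji}\Delta G_{ji}+\mu_{jj}\Delta G_{ij}$. In the same way, $\Delta(YY')\approx\Delta(ZZ')+\Delta G+(\Delta G)'$. Since $\nu_{ji}=\mu_{jj}-\mu_{ji}$,
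\[
(\mu_{ji}-\mu_{ii})\Delta G_{ji}+(\mu_{jj}-\mu_{ji})\Delta G_{ij}-\nu_{ji}(\Delta G_{ji}+\Delta G_{ij})=-d_{ij}^2\Delta G_{ji}.
\]
Hence $\Delta L(Y)\approx\Delta L(Z)-\Delta G$.

It remains to show that $\Delta Q(Y)\approx0$. We have $\Delta\{V(Y)Y'\}=V(Y)(\Delta Y)'+(\Delta V)Y_*'$, and the first term is $\approx0$ by (\ref{extra}). The $j$th row of $\Delta V$ is
\begin{equation}\label{dV}
B(\eps_j)\Delta y_j+B(\Delta\eps_j)y_{*j},\qquad\text{where}\quad \Delta\eps_j=r(\Delta y_j,y_j+y_{*j}).
\end{equation}
Let $u\perp e_j$ and $v=r(y_{*j},Y_*'u)$. The inner product of the row (\ref{dV}) with $Y_*'u$ equals
\[
(\Delta y_j)'B(\eps_j)Y_*'u+(\Delta y_j)'B(v)(y_j+y_{*j}).
\]
By (\ref{H1}), (\ref{T1}) and (\ref{T2}), its absolute value is at most
\[
C\|\Delta y_j\|\{|\eps_j|_4n_2(Y_*'u)+|v|_qn_6(y_j+y_{*j})\}\le C\eta\|\Delta y_j\|.
\]
Thus $\off\{(\Delta V)Y_*'\}\approx0$. Only off-diagonal elements enter $Q$, so $\Delta Q(Y)\approx0$.

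We have shown that $R$ is $C_3\eta$-Lipschitz on $\mathcal G$, where $C_3$ depends on $C_2$. Also, on $\mathcal G$,
\begin{equation}\label{diag}
|R_{jj}|=\big|g_j'(ZZ'-I)e_j+\tfrac12\|Z'g_j\|^2\big|\le C\rho^2 .
\end{equation}

\medskip\noindent\emph{Step 3: construction of a solution.}
The set $\mathcal G$ is invariant under $(G,Z)\mapsto(JGJ,JZ)$, and $R(JGJ,JZ)=JR(G,Z)J$. By Kirszbraun's theorem and averaging, extend $L$ from $\mathcal E$ and $R$ from $\mathcal G$ to everywhere defined equivariant maps $\bar L$ and $\bar R$ with the same Lipschitz constants. Truncate the diagonal elements of $\bar R$ at the bound in (\ref{diag}), which preserves these properties.

Take $c$ so small that $C_3\eta\le1/2$. For every $Z$, the equation
\begin{equation}\label{fix}
G=\bar L(Z)+\bar R(G,Z)
\end{equation}
then has a unique solution $G(Z)$. This solution is equivariant and $(2C_0+1)$-Lipschitz. Define $W=\bar R(G(Z),Z)$. It is an equivariant, $(2C_0+2)C_3\eta$-Lipschitz function of $Z$ with $|W_{jj}|\le C\rho^2$. Part (ii) of the theorem follows from symmetry and (\ref{conc}).

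Lemma~\ref{tools}(ii) gives $\|W\|\le C\eta\rho$ whp, and this is at most $\rho$ if $c$ is small. Hence $Z$ lies whp in the closed, sign-invariant set
\[
\mathcal A=\{Z\in\mathcal E:\|G(Z)\|\le C_1\rho\}.
\]

We now verify (\ref{extra}) for $G=G(Z)$. The argument uses only Step~1 and the Lipschitz constant $2C_0+1$, so its constants do not depend on $C_2$. On $\mathcal A$, the maps $Y$ and $\Psi(GZ)$ are equivariant and $C$-Lipschitz in $Z$, and the rows of $\Psi(GZ)$ have norm at most $C\rho$. The rows of $V(Y)$ have norm at most $C|\eps_j|_4n_2(y_j)\le C\eta$. By (\ref{nik}), (\ref{H1}) and (\ref{H2}), the row (\ref{dV}) has norm at most $C(K^{1/4}\eta+K^{1/6})\|\Delta y_j\|$, which bounds the Lipschitz constant of $V(Y)$ on $\mathcal A$. Lemma~\ref{tools}(iii) gives, whp,
\[
\|\Psi(GZ)\|+\|V(Y)\|\le C(\rho+\eta+K^{1/4}\rho\eta+K^{1/6}\rho)\le C\eta .
\]
We take $C_2$ to be this last constant. It determines $C_3$, and $c$ is chosen afterwards.

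So whp $(G(Z),Z)\in\mathcal G$, where the extensions agree with the original maps. Equation (\ref{fix}) then says that $G=L(Z)+W$ and $L(Y)+Q(Y)=0$.

\medskip\noindent\emph{Step 4: the solution is the global maximizer.}
We work on the event just described. By (\ref{equiv}), $YY'=I$ and $\Theta$ is symmetric. By (b) and (\ref{extra}), $\|\Theta-D\|\le C\eta$. Every feasible matrix has the form $U(I+G)$ with $U$ orthogonal, and $\Phi(U(I+G))=\sum_j\|r(Y'u_j)\|^2$. Order and sign the rows of $U$ as in Lemma~\ref{growth}, and put $H=U-I$. Consider the quartic form
\[
\psi(u)=\|r(Y'u)\|^2-\|\Lambda(u,u)\|^2 .
\]
The bilinear map $\Lambda$ has norm at most $\sqrt2M$. By (d) and (\ref{T1}), it differs from the map $(u,\tilde u)\mapsto r(Y'u,Y'\tilde u)$ by at most $C(\eta+\beta)$ in norm. The Hessian of $\psi$ therefore has norm at most $C(\eta+\beta)$ on the unit ball. The gradient $\nabla\psi(e_j)$ is the $j$th row of $4(\Theta-D)$. Taylor's formula gives
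\[
\sum_j\{\psi(u_j)-\psi(e_j)\}\le4\tr\{(\Theta-D)H'\}+C(\eta+\beta)\|H\|_F^2 .
\]
Since $\Theta-D$ is symmetric and $H+H'=-HH'$, the first term on the right equals $-2\tr\{(\Theta-D)HH'\}$, which is at most $C\eta\|H\|_F^2$. By Lemma~\ref{growth},
\[
\Phi(U(I+G))\le\Phi(I+G)-\{\delta^2/4-C(\eta+\beta)\}\|H\|_F^2 .
\]
For small $c$, the matrix $I+G$ is thus the unique maximizer up to order and signs. As $\|G\|<1/2$, it is the version closest to $I$. This proves (i).\qed

\subsection*{A.4\quad Proof of Theorem~\ref{sharp}}

(i) Put $b=p\sqrt K/T$. If $b$ is large, then $T$ is large and $p\ge\sqrt T\ge\log^2T$, so that $b\le\beta\le2b$.

We first prove a lower bound for $\max\Phi$ that holds for any data with $\hat S_0$ nonsingular. Let $y\in\R^T$ be a unit vector, extended by zeros. Expanding the square, and then using the Cauchy--Schwarz inequality, we get van der Corput's inequality in the form
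\[
1+2\sqrt K\|r(y)\|\ge\frac1{K+1}\sum_{t=1-K}^T\Big|\sum_{k=0}^Ky_{t+k}e^{i(t+k)\omega}\Big|^2\ge\frac{K+1}{T+K}|\hat y(\omega)|^2 .
\]
If $\phi$ belongs to the real orthonormal Fourier basis of $\R^T$ and has frequency $\omega$, then $|\hat y(\omega)|^2\ge T\langle y,\phi\rangle^2/2$. Hence
\begin{equation}\label{vdc}
\|r(y)\|\ge\sqrt K\langle y,\phi\rangle^2/6-1/2 .
\end{equation}

The matrix $Y=\hat S_0^{-1/2}Z$ has orthonormal rows. By the Cauchy--Binet formula, there is a matrix $F=(\phi_1,\dots,\phi_p)$ of $p$ Fourier basis vectors with
\[
\det(YF)^2\ge\binom Tp^{-1}\ge\Big(\frac p{eT}\Big)^p .
\]
Choose an orthogonal $U$ such that $UYF$ is positive definite. By Hadamard's inequality and the inequality between the arithmetic and geometric means, the squared diagonal elements of $UYF$ have average at least $p/(eT)$. Applying (\ref{vdc}) to the rows of $UY$ gives, for large $b$,
\begin{equation}\label{lower}
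\max\Phi/p\ge\{b/(6e)-1/2\}^2\ge c\beta^2 .
\end{equation}

Now suppose that Lemma~\ref{sample}(a) holds. Let $\|Z'\gamma\|=1$, fix any $l$, and put $s=\sin\angle(\gamma,e_l)$. We claim that
\[
\|r(Z'\gamma)\|\le C(1+\beta s^2).
\]
If $\rho\le c_1$ or $s\le c_1$ for a small constant $c_1$, then $\|\gamma\|\le4$. This follows from $\|ZZ'-I\|\le C\rho$ in the first case, and from $1\ge\|\gamma\|(\sqrt{1-s^2}/2-Cs)$ in the second. Splitting $\gamma$ along $e_l$ and its orthogonal complement gives $n_2(Z'\gamma)\le C(1+s\sqrt\beta)$, and (\ref{H2}) proves the claim. If $\rho>c_1$ and $s>c_1$, the trivial bound $\|r(Z'\gamma)\|\le2\sqrt K=2\beta/\rho^2$ proves it.

Applying the claim to each row of $\hat\Gamma$, we obtain $\Phi(\hat\Gamma)/p\le C(1+\beta^2\hat D^2)$. With (\ref{lower}), this gives $\hat D\ge c$ when $b$ is large enough.

\medskip\noindent
(ii) Suppose that solutions $I+G$ of (\ref{ee}) satisfy (\ref{expansion}). The hypotheses imply $\beta\to0$ and $\rho^2=o(T^{-1/2})$. Put $h(Y)=\langle r(y_1)-r(y_2),r(y_1,y_2)\rangle$. By (\ref{ee}), (\ref{H2}) and Lemma~\ref{sample}(a),
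\[
0=h((I+G)Z)=h(Z)+\sum_{j=1}^2\sum_{l=1}^p\alpha_{jl}G_{jl}+O_p(\rho^2),
\]
where each $\alpha_{jl}$ is a sum of four terms of the form $\pm\langle r(\zeta_{i_1},\zeta_{i_2}),r(\zeta_{i_3},\zeta_{i_4})\rangle$. By (\ref{H1}), the norm of the gradient of such a term is bounded by a sum of four products of the form $C|r(\zeta_{i_1},\zeta_{i_2})|_4n_2(\zeta_{i_3})$. Thus (C3), (\ref{mom1}), (\ref{mom2}) and (\ref{conc}) give $|E\alpha_{jl}|\le C$ and $\Var\alpha_{jl}\le C/T$. Replacing the $\alpha_{jl}$ by their means therefore costs $O_p(\rho\sqrt{p/T})=O_p(\rho^2)$. By sign symmetry, $E\alpha_{jl}=0$ unless $\{j,l\}=\{1,2\}$. It follows from (\ref{expansion}) that
\[
\xi=\sqrt T\{h(Z)+(E\alpha_{12})L_{12}+(E\alpha_{21})L_{21}\}\to_p0 .
\]
The variable $\xi$ is a polynomial of degree four in Gaussian variables, so $E\xi^4\le C(E\xi^2)^2$ by hypercontractivity \citep[Chapter~5]{Jan97}. The Paley--Zygmund inequality then implies $E\xi^2\to0$.

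On the other hand, the part of $\xi$ of degree four is $\sqrt Th(Z)$. Let $\mathcal T$ be the symmetric tensor of the form $h$. The covariance matrix of $Z$ is at least $(\kappa T)^{-1}I$, so projection on the fourth Wiener chaos gives
\[
E\xi^2\ge T(\kappa T)^{-4}\,4!\,\|\mathcal T\|_F^2 .
\]
Here $4!\|\mathcal T\|_F^2$ is at least the sum of the squared coefficients of the monomials of $h$. The monomials that are cubic in $\zeta_1$ and linear in $\zeta_2$ come only from $\langle r(\zeta_1),r(\zeta_1,\zeta_2)\rangle$, in which all contributions are nonnegative. Each triple $(k,s,t)$ with $k\le K$ and $s,t\le T-k$ contributes at least $1/2$ to the coefficient of $\zeta_{1,t}\zeta_{1,t+k}\zeta_{1,s}\zeta_{2,s+k}$. There are at least $KT^2/4$ such triples. Hence $E\xi^2\ge K/(16\kappa^4T)$, a contradiction.\qed

\subsection*{A.5\quad Remaining proofs}

\begin{proof}[Proof of Corollary~\ref{cor}]
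We have $\beta\le p\sqrt K/T+o(1)$. The $\lambda_j$ are $\delta$-separated points in a ball of radius $\sqrt2M$ in $\R^K$, so $\log p\le CK$. Thus (\ref{range}) gives $p\sqrt{\log p}\le CT$, and $\rho\to0$. Since $K^{1/6}\rho=(\beta\rho)^{1/3}$, we get $\eta\to0$. Now apply Theorem~\ref{main}, with $b_j=EW_{jj}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{det}]
We measure sequences of matrices by their joint Frobenius norm. As $\sum_{k=0}^K\|G\Lambda_k\|_F^2\le C\|G\|_F^2$, for $\|G\|_F=O(\epsilon)$ we have
\begin{equation}\label{lin}
(I+G)\hat S_k(I+G)'=\hat S_k+G\Lambda_k+\Lambda_kG'+O(\epsilon^2),\qquad k=0,\dots,K.
\end{equation}
In particular, the matrices $\hat R_k=\hat S_0^{-1/2}\hat S_k\hat S_0^{-1/2}$ are jointly within $C\epsilon$ of the $\Lambda_k$. Now $\hat\Gamma=U\hat S_0^{-1/2}$, where the orthogonal matrix $U$ minimizes $\sum_k\|\off(U\hat R_kU')\|_F^2$. Comparison with $U=I$ gives $\sum_k\|\off(U\Lambda_kU')\|_F^2\le C\epsilon^2$. By Lemma~\ref{growth}, $G=\hat\Gamma-I$ is $O(\epsilon)$. For $Y=\hat\Gamma Z$, (\ref{lin}) gives $L(Y)=L-G+O(\epsilon^2)$ and $Q(Y)=O(\epsilon^2)$. The result follows from (\ref{equiv}).
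\end{proof}

\begin{proof}[Proof of Corollary~\ref{clt}]
Since $L_{ji}=\zeta_j'H_{ji}\zeta_i$, the variable $\sqrt T\tr(A'L)=\sqrt T\sum_{i<j}\zeta_i'N_{ij}\zeta_j$ is a centered Gaussian quadratic form with variance $\sigma^2(A)$. Here
\[
d_{ij}^2N_{ij}=(A_{ji}-A_{ij})B(\lambda_j-\lambda_i)-(\nu_{ji}A_{ji}+\nu_{ij}A_{ij})I .
\]
Thus $\|N_{ij}\|^2\le C(A_{ji}^2+A_{ij}^2)$. The matrix $B(v)$ has zero diagonal and satisfies $\|B(v)\|_F^2\ge T\|v\|^2/2$. The linear map from $(A_{ji},A_{ij})$ to the two coefficients in parentheses is bounded and has determinant $\nu_{ji}+\nu_{ij}=d_{ij}^2\ge\delta^2$. Hence $\|N_{ij}\|_F^2\ge cT(A_{ji}^2+A_{ij}^2)$. As the eigenvalues of the $\Sigma_j$ lie in $[1/\kappa,\kappa]$, the bounds for $\sigma(A)$ follow.

Written in standard normal variables, the quadratic form has eigenvalues of absolute value at most $C\|A\|_F/\sqrt T=o(\sigma(A))$. It is therefore asymptotically normal by Lyapunov's theorem. Finally, $\sqrt T\tr(A'W)=o_p(\|A\|_F)$ by Theorem~\ref{main}(ii).
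\end{proof}

\end{document}
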